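\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\title{Lifetime of the Vapor at a Chemically Inhomogeneous Substrate:\\
Exact Nucleation and Depinning Barriers in the Two-dimensional Ising Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heterogeneous nucleation at a chemical inhomogeneity of a wall is treated rigorously for the two-dimensional lattice gas with single spin-flip dynamics. The temperature is any fixed one below the critical point, the bulk field $H_b$ tends to zero, and the inhomogeneity has a width of order $1/H_b$ and an arbitrary single-peaked profile. We determine the exact coefficient of $1/H_b$ in the logarithm of the lifetime of the vapor. It is the largest amount by which, within a horizontal band, the area of the Wulff shape exceeds the area under the graph of the wall free energy. No assumption is made on the shape of the droplets or on the path of the transformation. For a uniform patch this gives the nucleation and depinning barriers, the scaling functions of the pinned droplet, and the range of fields and times in which this droplet is the typical state. That range is narrower than the circular cap theory of Trobo, Albano and Binder suggests, and it is empty for weakly attractive patches. At the parameters of their simulations the exact nucleation barrier is about $13$ times lower than their theoretical estimate.
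\end{abstract}

\section{INTRODUCTION}

A supersaturated vapor seldom condenses in the bulk. The liquid usually appears first at a wall, in those places that attract it most. The classical theory \cite{Tu} describes this by a cap-shaped droplet on a uniform substrate. That description is insufficient when the attractive region is about as wide as the critical droplet. The droplet then runs into the edges of the region, and it may have to cross a second barrier before it can spread.

Trobo, Albano and Binder \cite{TAB} simulated this situation for the two-dimensional Ising lattice gas with an attractive patch of length $b$. They found droplets pinned at the ends of the patch, with shapes depending on the product $bH_b$. Treating them as circular caps, they predicted pinned droplets between two fields $H_b^{crit}$ and $H_b^{spin}$, and estimated the barrier against depinning. This theory neglects the anisotropy of the interface tension, uses an approximate contact angle, and prescribes the sequence of droplet shapes. Its nucleation barrier came out about twice as large as the one fitted to the data.

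Macroscopic theories of droplets on surface domains go back to Lenz and Lipowsky \cite{LL}, and the double barrier on such a domain was described by Valencia and Lipowsky \cite{VL}. Nucleation at boundaries, pores and patterned surfaces has also been simulated in Ising models \cite{Ri,PS,HW}. Rigorous results are fewer. Nucleation at free boundaries is understood as $T\to0$ \cite{CL}. At fixed temperature, Schonmann and Shlosman \cite{SS} proved that the Wulff droplet governs homogeneous nucleation as $H_b\to0$; see also \cite{GMV}, and \cite{BGW} for nucleation assisted by dilution. The equilibrium theory of droplets on a uniform wall is due to Pfister and Velenik \cite{PV1}. We know of no published theorem on the lifetime at an inhomogeneous wall at fixed temperature.

Here we prove such a theorem. Lengths are measured in units of $N=k_BT/(2mH_b)$, where $m$ is the spontaneous magnetization, and free energies per lattice spacing in units of $k_BT$. Let $w(y)$ be the width of the Wulff shape at height $y$, and $\tau_0$ its half height. Let $\Delta(x)$ be the free energy gained when liquid replaces vapor at the point $x$ of the wall, $\Delta_\infty$ its value far from the inhomogeneity, and $\ell(y)$ the length of the set where $\Delta(x)>y$. Then the lifetime is $\exp[N\Gamma+o(N)]$, with
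\begin{equation}\label{main}
\Gamma=\max_{\Delta_\infty\le y'\le y\le\tau_0}\ \int_{y'}^{y}\big[w(u)-\ell(u)\big]\,du .
\end{equation}
This goes beyond \cite{TAB} in three respects: i) it is a theorem about the lattice dynamics, exact at all $T<T_c$, also when the patch is completely wet; ii) it covers every single-peaked profile, with any number of pinning steps; iii) the proof also identifies the state of the system on each exponential time scale, and so decides when a pinned droplet is actually seen.

Section 2 defines the model and lists the known results that we use. Section 3 determines the free energy of wall-attached droplets of given size. Section 4 derives the barriers and compares them with \cite{TAB}. Section 5 proves that these barriers govern the dynamics, and Section 6 contains our conclusions. The equilibrium estimates are proved in Appendix A, and an inequality for the dynamics in Appendix B.

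\section{Model and known interfacial properties}

Put $K=J/k_BT$ and $h=H_b/k_BT$, so that $N=1/(2mh)$. We fix $T<T_c$ and let $h\to0$. The spins $\sigma_i=\pm1$ occupy a box $\Lambda$ which, in units of $N$ and up to rounding, is a fixed rectangle $B$ standing on the $x$-axis. The spins beyond its top and lateral sides are fixed to $-1$; these sides replace the periodic sides and the upper wall of \cite{TAB}. The Hamiltonian is
\begin{equation}
\mathcal H/k_BT=-K\sum_{\langle ij\rangle}\sigma_i\sigma_j-\sum_{i\in\text{first row}}\kappa(i_1/N)\,\sigma_i-h\sum_{i}\sigma_i .
\end{equation}
The wall profile $\kappa$ is a step function, first nondecreasing and then nonincreasing. It is positive on some interval, and equals a constant $\kappa_\infty<0$ outside a bounded interval contained in the base of $B$.

Each spin flips at the Metropolis or the heat-bath rate. The initial law is the equilibrium measure $\mu_0$ at $h=0$, corresponding to the quench of \cite{TAB}. The dynamics is monotone: two copies with ordered fields and ordered initial states can be coupled so that they remain ordered.

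By a region we mean a set formed from finitely many convex subsets of $B$ by unions and differences. The amount of liquid in a region $V$ is
\begin{equation}
A_V=\frac1{2mN^2}\sum_{i\in NV}(\sigma_i+m),\qquad A=A_B .
\end{equation}
The bulk field thus multiplies the Boltzmann weight by $e^{NA}$, up to a constant. We write $t_v$ for the first time at which $A\ge v$.

Besides the FKG inequality and the random-cluster representation \cite{Gr}, we use the following facts.

\medskip\noindent\emph{(K1) Interface tension.} The tension $\tau(n)$ is the support function of the Wulff shape \cite{RW}
\[
W=\{\cosh x+\cosh y\le C\},\qquad C=\cosh2K\coth2K .
\]
It is also the decay rate of the two-point function of the dual Ising model \cite[Prop.~2.2]{PV2}. Along the axes it equals $\tau_0=2K+\ln\tanh K$. The width of $W$ at height $y$, and the area above this height, are
\[
w(y)=2\arcosh(C-\cosh y),\qquad \Omega(y)=\int_y^{\tau_0}w(u)\,du .
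\]

\noindent\emph{(K2) Wall free energy.} Let $m_\pm(g)$ be the first-row magnetization of the semi-infinite $\pm$ state with a uniform wall field $g$, and let $f_\pm(g)=\int_0^g m_\pm$. By symmetry $f_+(g)=f_-(-g)$. The wall free energy $\tau_w=f_+-f_-$ is odd, continuous and nondecreasing, with range $[-\tau_0,\tau_0]$ \cite{FP}. For $g>0$ it is the decay rate of the boundary two-point function of the dual half-plane model \cite[Prop.~2.4]{PV2}. Abraham's solution \cite{Ab} reads, for $g\ge0$,
\begin{equation}\label{abraham}
\cosh\tau_w=C-\cosh x_c,\qquad
e^{x_c}=\max\Big\{1,\ \frac{e^{2K}(\cosh2K-\cosh2g)}{\sinh2K}\Big\}.
\end{equation}

\noindent\emph{(K3) Droplets on a uniform wall.} Let $\mu^g$ be the measure at $h=0$ with a uniform wall field $g\in\mathbb R$. For fixed $0<s<|B|$ and $0<c<1/4$, the limit of $-N^{-1}\ln\mu^g(|A-s|\le N^{-c})$ is the least surface free energy of a droplet of area $s$ in $B$ \cite{PV1}. By the Winterbottom inequality \cite{Wi,KP}, this is at least $2\sqrt{s\,\Omega(\tau_w(g))}$.

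\medskip
We set $\Delta(x)=\tau_w(\kappa(x))$ and $\Delta_\infty=\tau_w(\kappa_\infty)$. For $y\ge\Delta_\infty$ we define
\[
\ell(y)=|\{x:\Delta(x)>y\}|,\qquad L(y)=\int_y^{\tau_0}\ell(u)\,du=\int(\Delta(x)-y)_+\,dx .
\]
The left limit $\ell(y-)$ is the length of $\{\Delta\ge y\}$; it is infinite at $y=\Delta_\infty$.

\section{Wall-attached droplets of given size}

We shall see that the surface free energy and the total free energy of the best droplet of area $v$ are, in units of $Nk_BT$,
\begin{equation}\label{U}
U(v)=\max_{\Delta_\infty\le y\le\tau_0}\Big[2\sqrt{v\,\Omega(y)}-L(y)\Big],\qquad F(v)=U(v)-v .
\end{equation}
We first construct droplets that realize these values.

The function $q=w/\sqrt\Omega$ increases strictly from $0$ to $\infty$ on $(-\tau_0,\tau_0)$. Indeed, $q'$ has the sign of $w^2+2w'\Omega$, which is clearly positive for $y\le0$. For $y>0$ it is positive because the cap of $W$ above height $y$ lies inside the triangle formed by its base and its two end tangents, whose area is $w^2/(2|w'|)$.

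The $y$-derivative of the bracket in (\ref{U}) is $\ell(y)-\sqrt v\,q(y)$, which is strictly decreasing. For $v>0$ there is therefore a unique maximizer $y_v\in(-\tau_0,\tau_0)$, characterized by
\begin{equation}\label{opt}
\ell(y_v)\le\sqrt v\,q(y_v)\le\ell(y_v-).
\end{equation}
It is continuous and nonincreasing in $v$. It follows that $U$ is continuous and strictly increasing, with $U(0)=0$ and
\begin{equation}\label{slope}
U'(v)=1/R_v,\qquad R_v=\sqrt{v/\Omega(y_v)} .
\end{equation}

By (\ref{opt}), the length $\sqrt v\,q(y_v)=R_vw(y_v)$ is nondecreasing in $v$. Since the profile has a single peak, its level sets are nested intervals. We can hence choose intervals $I_v$ of this length, growing continuously with $v$, such that
\[
\{\Delta>y_v\}\subset I_v\subset\{\Delta\ge y_v\}.
\]
Let $D_v$ be the cap $W\cap\{y>y_v\}$, dilated by $R_v$ and placed on the base $I_v$. Its area is $v$. We put $D_0=\emptyset$, and say that $D_v$ \emph{fits} if it stays away from the top and lateral sides of $B$.

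The caps $D_v$ are nested. Enlarging the base at fixed $y$ is a dilation about a point of the base, and so enlarges the cap. Lowering $y$ at fixed base increases the area. It also keeps the caps nested, because two distinct homothetic copies of $\partial W$ meet in at most two points, here the ends of the base.

On $\partial W$ one has $\tau(n)=n\cdot(x,y)$, so the divergence theorem gives the surface free energy of $D_v$:
\begin{equation}\label{cap}
\int_{\rm arc}\tau\,ds-\int_{I_v}\Delta\,dx
=R_v\big[2\Omega(y_v)+y_vw(y_v)\big]-\big[y_v|I_v|+L(y_v)\big]=U(v).
\end{equation}

The next statement, proved in Appendix A, says that no lattice configuration does better than these caps.

\begin{proposition}\label{weights}
(a) For each region $V$ and $\delta>0$, the event $A_V\notin[-\delta,|V|+\delta]$ has $\mu_0$-probability at most $e^{-cN^2}$, with $c>0$.

(b) For $0<s<|B|$, we have $\mu_0(A\ge s)\le e^{-NU(s)+o(N)}$.

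(c) If $D_v$ fits and $p\ge0$, then $Z_{v,p}:=\mu_0\big(e^{NpA_{D_v}}\big)\ge e^{N[pv-U(v)]-o(N)}$.
\end{proposition}

Let $\mu_{v,p}=\mu_0\,e^{NpA_{D_v}}/Z_{v,p}$. This is the Ising measure with bulk field $ph$ in $D_v$ and no bulk field elsewhere. It increases stochastically with $v$ and $p$. We abbreviate $\pi_v=\mu_{v,1}$, so that $\pi_0=\mu_0$.

\begin{lemma}\label{fill}
Suppose that $D_v$ fits.

(i) $Z_{v,1}\le\exp[-N\min_{s\le v}F(s)+o(N)]$.

(ii) $\mu_{v,p}(A\ge v+\delta)\to0$ for each $\delta>0$.

(iii) If $ps-U(s)<pv-U(v)$ for all $s<v$, then $A_V\to|V\cap D_v|$ in $\mu_{v,p}$-probability for each region $V$.
\end{lemma}

\begin{proof}
By (a) we may assume $-\eta\le A_{D_v}\le\min(v,A)+\eta$, with $\eta$ arbitrarily small. By (b), the configurations with $A_{D_v}$ within $\eta$ of $s\in[0,v]$ contribute at most $e^{N[ps-U(s)+\eta']}$ to $Z_{v,p}$, where $\eta'\to0$ as $\eta\to0$. Finitely many values of $s$ suffice, and (i) follows. The configurations with $A\ge v+\delta$ contribute at most $e^{N[pv-U(v+\delta)+\eta']}$, which by (c) gives (ii). Under the hypothesis of (iii), the same comparison shows that $A_{D_v}\to v$, and hence $A\to v$. Applying (a) to the four regions into which $V$ and $D_v$ divide $B$ completes the proof.
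\end{proof}

We call $r$ a \emph{record} if $F(r)<F(s)$ for all $s<r$; in particular $0$ is a record. The hypothesis of (iii) holds with $p=1$ when $v$ is a record. Since $U$ is continuous, and differentiable on $(0,\infty)$, it holds for any given $v$ when $p$ is large enough.

\section{Pinned droplets and their depinning}

The largest rise of the free energy on the way to area $v$ is
\begin{equation}
\Gamma(v)=\max_{0\le s\le s'\le v}\big[F(s')-F(s)\big].
\end{equation}
Section 5 shows that $\ln t_v=N\Gamma(v)+o(N)$. Here we evaluate this quantity.

\begin{proposition}\label{band}
For all $v\ge|W|$, $\Gamma(v)$ equals the number $\Gamma$ of Eq.~(\ref{main}).
\end{proposition}

\begin{proof}
Put $\Phi=\Omega-L$, so that $\Gamma=\max_{y'\le y}[\Phi(y')-\Phi(y)]$. Completing the square in (\ref{U}),
\begin{equation}\label{square}
F(s)=\max_y\Big[\Phi(y)-\big(\sqrt s-\sqrt{\Omega(y)}\big)^2\Big].
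\end{equation}
Thus $F(s)\le\Phi(y_s)$, with equality when $R_s=1$, that is, at the stationary points of $F$. Equality also holds at $s=0$ if we set $y_0=\tau_0$.

Let $s<s'$ realize $\Gamma(v)>0$. Then $s$ is zero or a stationary point, and $y_{s'}\le y_s$. Hence $\Gamma(v)\le\Phi(y_{s'})-\Phi(y_s)\le\Gamma$.

Conversely, let $y'<y$ realize $\Gamma>0$, and put $s=\Omega(y)$, $s'=\Omega(y')$. Then $s<s'\le|W|$, and $F(s')\ge\Phi(y')$ by (\ref{square}). It remains to check that $F(s)=\Phi(y)$. This is clear if $y=\tau_0$. Otherwise $y$ is a local minimum of $\Phi$, so that $\ell(y-)\le w(y)\le\ell(y)$. These three numbers are then equal, and (\ref{opt}) gives $y_s=y$ and $R_s=1$.
\end{proof}

Equation (\ref{main}) depends on the profile only through $\ell$, so an asymmetry of the inhomogeneity has no effect. It also shows that the barrier vanishes if and only if $\ell(y)\ge w(y)$ throughout $(\Delta_\infty,\tau_0)$.

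We now specialize to a patch of length $b$ with wall field $\kappa_1>0$, surrounded by a wall with field $-\kappa_2<0$. The model of \cite{TAB} has $\kappa_1=\kappa_2$. The half length of the patch in our units is
\[
a=b/2N=mbH_b/k_BT .
\]
Let $\Delta_j=\tau_w(\kappa_j)$ and $x_j=w(\Delta_j)/2$; both are given by (\ref{abraham}). For $|x|\le\tau_0$ and $a\le\tau_0$ put
\[
Y(x)=\arcosh(C-\cosh x),\qquad P(a)=\int_{-a}^aY(x)\,dx .
\]

As $v$ grows, (\ref{opt}) produces the three stages familiar from \cite{LL}. First $y_v=\Delta_1$, and $R_v$ grows from $0$ to $a/x_1$. Then the base is the whole patch and $y_v$ falls to $-\Delta_2$, while $R_v=2a/w(y_v)$ decreases to $a/\tau_0$ and rises to $a/x_2$. Finally $y_v=-\Delta_2$ and $R_v\to\infty$. The first stage is absent if $x_1=0$, and the last if $x_2=0$.

Since $F'=1/R_v-1$, for $x_1<a<\tau_0$ the free energy has a nucleation maximum $F_n$, a minimum $F_p$ (the pinned droplet), and a depinning maximum $F_d$. Evaluating $\Phi$ at these points,
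\begin{align}
F_n&=\Omega(\Delta_1),\qquad F_p=P(a)-2a\Delta_1,\label{Fn}\\
F_d&=\begin{cases}
|W|-P(a)-2a\Delta_1,& a\ge x_2,\\
|W|-\Omega(\Delta_2)-2a(\Delta_1+\Delta_2),& a\le x_2 .
\end{cases}
\end{align}
For $a\le x_1$ only the maximum $F_d$ remains, and for $a\ge\tau_0$ only $F_n$. Therefore
\begin{equation}\label{patch}
\Gamma=\begin{cases}
F_d,& a\le x_1,\\
\max\{F_n,\ F_d,\ F_d-F_p\},& x_1<a<\tau_0,\\
F_n,& a\ge\tau_0 .
\end{cases}
\end{equation}

For $a\ge x_2$, the depinning barrier $F_d-F_p=|W|-2P(a)$ is the area of the part of $W$ outside the vertical strip $|x|<a$. As $a\uparrow\tau_0$,
\begin{equation}
F_d-F_p\simeq\tfrac83\sqrt{2\sinh\tau_0}\;(\tau_0-a)^{3/2}.
\end{equation}
The spinodal field $a=\tau_0$ of \cite{TAB} is thus exact. The barrier close to it exceeds the circular cap value by the factor $\sqrt{\sinh\tau_0/\tau_0}$, which is $1.34$ at $T=0.4T_c$.

The pinned droplet is the cap of $W$ above height $Y(a)$. Its contact angle, height and excess number of particles are given by
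\begin{equation}\label{scaling}
\tan\theta=\frac{\sinh a}{\sinh Y(a)},\qquad
\frac{h_{eff}}b=\frac{\tau_0-Y(a)}{2a},\qquad
\frac{M_{ex}}{b^2}=m\,\frac{P(a)-2aY(a)}{4a^2}.
\end{equation}
These are the exact forms of the scaling functions of $bH_b$ proposed in \cite{TAB}.

A local minimum of $F$ need not be observed, however. By Theorem \ref{state} below, the pinned droplet is the typical state at time $e^{\gamma N}$ when
\begin{equation}\label{window}
F_p<0\qquad\text{and}\qquad F_n<\gamma<F_d-F_p .
\end{equation}
Apart from borderline values, these conditions are also necessary. If $F_p>0$, the theorem shows that the wall is typically dry for all $\gamma<\Gamma$. If $F_p<0$ but $F_d-F_p<F_n$, it shows that the wall is dry for $\gamma<F_n$, and that the liquid has spread beyond the patch for $\gamma>F_n$.

Both $P(a)/2a$ and $F_d-F_p$ decrease with $a$. Hence (\ref{window}) can be satisfied exactly for $a_1<a<a_2$, where
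\begin{equation}
P(a_1)=2a_1\Delta_1,\qquad (F_d-F_p)(a_2)=F_n .
\end{equation}
For a partially wet patch, $a_1>x_1$ and $a_2<\tau_0$. The window is then strictly smaller than the interval $(x_1,\tau_0)$ that corresponds to $H_b^{crit}<H_b<H_b^{spin}$. Since $P(\tau_0)=|W|/2$, it is empty whenever $\Delta_1\le|W|/4\tau_0$.

\begin{table}[ht]
\caption{\label{tab}Comparison at $T=0.4T_c$ and wall fields $\pm0.9J$, where $\tau_0=1.9817$, $\Delta_1=1.9319$, $x_1=0.5797$ and $F_n=0.0389$. Fields are in units of $J$. The last column evaluates the formulas of this section.}
\centering
\begin{tabular}{lccc}
\hline\hline
 & theory \cite{TAB} & simulation \cite{TAB} & exact\\
\hline
contact angle on the patch & $34^\circ$ & $10\pm2^\circ$ (small $H_b$) & $10.3^\circ$\\
$bH_b^{crit}$ & $1.01$ & & $0.53$\\
$bH_b$, onset of pinned droplets & $1.01$ & $\approx1$ & $0.89$\\
$bH_b$, end of the window & & $\approx1.71$ & $1.77$\\
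$bH_b^{spin}$ & $1.80$ & & $1.80$\\
$H_b\times$ nucleation barrier$/k_BT$ & $0.231$ & $0.111$ (fit) & $0.018$\\
\hline\hline
\end{tabular}
\end{table}

Table \ref{tab} compares these results with \cite{TAB}. The contact angle follows from $\tan\theta_c=\sinh x_1/\sinh\Delta_1$; its exact determination is due to Abraham and Ko \cite{AK}. It is far below the approximate value used in \cite{TAB}, and this is the main reason why the nucleation barrier is so much lower.

The coefficient $0.111$ was fitted for $H_b>0.04J$, where the exact barrier $NF_n$ is below $0.45$ in units of $k_BT$. Those data therefore lie outside the activated regime and do not test the classical barrier. We do not derive the fitted number. Since the simulated patches are small, the agreement in the other rows is only indicative.

\section{Nucleation kinetics and droplet growth}

\begin{theorem}\label{life}
Let $v>0$ and suppose that $D_v$ fits. Then $N^{-1}\ln t_v\to\Gamma(v)$ in probability as $H_b\to0$. In particular, for every such $v\ge|W|$,
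\[
H_b\ln t_v\ \longrightarrow\ \frac{k_BT}{2m}\,\Gamma ,
\]
with $\Gamma$ given by (\ref{main}).
\end{theorem}

\begin{theorem}\label{state}
Let $r$ be a record such that $D_r$ fits, and observe the system at time $e^{\gamma N}$ with $\gamma>\Gamma(r)$.

(i) The cap $D_r$ is liquid: $A_{D_r}\to r$ in probability.

(ii) Suppose in addition that $D_v$ fits, that $r$ is the unique minimizer of $F$ on $[0,v]$, and that $\gamma<\Gamma(v)$. Then the rest of the box is vapor: $A_V\to|V\cap D_r|$ in probability for each region $V$.
\end{theorem}

All large $r$ are records, so by (i) the transformation is not undone after the time $e^{N\Gamma}$. Condition (\ref{window}) is (ii) with $r$ the area of the pinned droplet and $v$ the area at the depinning maximum. The statements about the dry wall are the case $r=0$.

\subsection*{Lower bound on $t_v$}

Fix $s<s'\le v$ and $\varepsilon>0$. By monotonicity we may start the dynamics from $\pi_s$, which dominates $\mu_0$. The unnormalized measure $\nu=\mu_0e^{NA}$ is invariant for the dynamics. By Lemma \ref{fill}(ii) and Proposition \ref{weights}(a), outside a set of $\pi_s$-probability $o(1)$ we have $A<s'$ and
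\begin{equation}\label{warm}
\pi_s(\sigma)\le e^{\varepsilon N}\nu(\sigma)/Z_{s,1}.
\end{equation}
Each spin flips at rate at most one, and a flip changes $A$ by $1/(mN^2)$. Bounding the expected number of crossings of the level $s'$ by invariance of $\nu$, we get
\begin{align}
\mathbb P(t_{s'}\le t)&\le o(1)+t\,|\Lambda|\,e^{\varepsilon N}\,\nu\big(s'-\tfrac1{mN^2}\le A<s'\big)/Z_{s,1}\nonumber\\
&\le o(1)+t\,e^{-N[F(s')-F(s)-\varepsilon]+o(N)},\label{lower}
\end{align}
where the second line uses Proposition \ref{weights}(b,c). Since $t_v\ge t_{s'}$, optimizing over $s$ and $s'$ gives the lower bound in Theorem \ref{life}.

\subsection*{Upper bound on $t_v$}

As in \cite{SS}, we use monotonicity to let the droplet grow through a sequence of nested shapes. The following inequality, proved in Appendix B, replaces a detailed analysis of the contours. We write $\mathcal E$ for the Dirichlet form of the spin-flip dynamics with equilibrium measure $\pi$.

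\begin{lemma}\label{point}
Let $\pi$ be an Ising measure on $\Lambda$ with coupling $K$ and fields bounded uniformly in $N$. For each $\varepsilon>0$ there is $\delta>0$ such that, for large $N$, every function $\varphi$ admits a function $G\ge0$ with $\pi(G^2)\le e^{\varepsilon N}\mathcal E(\varphi)$ and
\[
|\varphi(\sigma)-\varphi(\sigma')|\le G(\sigma)+G(\sigma')
\]
whenever $\sigma$ and $\sigma'$ differ in at most $\delta N^2$ sites.
\end{lemma}

\begin{lemma}\label{stage}
Let $r$ be a record and let $r'>r$ be such that $D_{r'}$ fits. Run the dynamics whose equilibrium measure is $\pi_{r'}$, starting from $\pi_r$, for a time
\[
t\ge e^{N(\Theta+2\varepsilon)},\qquad \Theta=\max_{[r,r']}F-\min_{[0,r']}F ,\qquad\varepsilon>0 .
\]
(i) For each $v<r'$, the level $A\ge v$ is reached with probability tending to one.

(ii) If $r'$ is a record, the total variation distance of the final law from $\pi_{r'}$ tends to zero.
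\end{lemma}

\begin{proof}
Take $\delta$ from Lemma \ref{point} for $\pi=\pi_{r'}$. Choose $r=s_0<\dots<s_k=r'$ with spacings below $\delta/2$, and then $\lambda\ge1$ so large that Lemma \ref{fill}(iii) applies to every $\mu_{s_j,\lambda}$. Consider the finite chain of measures
\[
\pi_r,\ \mu_{s_0,\lambda},\ \dots,\ \mu_{s_k,\lambda},
\]
followed by $\pi_{r'}$ in case (ii).

Neighbors in the chain are stochastically ordered. In an ordered coupling the number of disagreeing spins is $mN^2|A(\sigma)-A(\sigma')|$. By Lemma \ref{fill}(iii), this is at most $\delta N^2$ with probability $1-o(1)$.

Under a member $\mu_{s,p}$ of the chain, both $A_{D_s}$ and $A_{D_{r'}}$ tend to $s$. Proposition \ref{weights}(c) and Lemma \ref{fill}(i) then give, outside a set of $\mu_{s,p}$-probability $o(1)$,
\[
\frac{\mu_{s,p}(\sigma)}{\pi_{r'}(\sigma)}
=e^{N(pA_{D_s}-A_{D_{r'}})}\,\frac{Z_{r',1}}{Z_{s,p}}\le e^{N(\Theta+\varepsilon/2)} .
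\]

Now let $0\le\varphi\le1$ and $\mathcal E(\varphi)\le1/t$. For neighbors $\alpha,\alpha'$ in the chain, Lemma \ref{point} and the Cauchy--Schwarz inequality yield
\[
|\alpha(\varphi)-\alpha'(\varphi)|\le o(1)+2\big[e^{N(\Theta+\varepsilon/2)}\,e^{\varepsilon N}/t\big]^{1/2}\longrightarrow0,
\]
uniformly in $\varphi$. Hence $\varphi$ has asymptotically the same mean at the two ends of the chain.

For (ii), take $\varphi(\sigma)=\mathbb E_\sigma\chi(\sigma_t)$ with an arbitrary $0\le\chi\le1$, and note that $\pi_{r'}(\varphi)=\pi_{r'}(\chi)$. For (i), take $\varphi(\sigma)=\mathbb P_\sigma(t_v>t)$, whose mean under $\mu_{r',\lambda}$ tends to zero because $A\to r'>v$ there. In both cases $\varphi=e^{-t\mathcal L}\varphi_0$, where $0\le\varphi_0\le1$ and $-\mathcal L$ is the generator, killed on $\{A\ge v\}$ in case (i). Since $\mathcal L$ is self-adjoint and nonnegative, $\mathcal E(\varphi)\le\sup_{z\ge0}ze^{-2zt}\le1/t$, as required.
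\end{proof}

To finish the proof of Theorem \ref{life}, take $v'$ slightly larger than $v$. Let $r_j$ be the first point of $[0,v']$ at which $F=-j\varepsilon$, for $j=0,\dots,n$, with $n$ as large as possible. The $r_j$ are records, and $r_0=0$. For each of the pairs $(r_j,r_{j+1})$ and $(r_n,v')$ we have $\Theta\le\Gamma(v')+\varepsilon$.

Consider an auxiliary process, started from $\mu_0$, in which the bulk field acts only in $D_{r_1}$, then only in $D_{r_2}$, and so on, and finally in $D_{v'}$. Each stage lasts a time $e^{N[\Gamma(v')+3\varepsilon]}$. By Lemma \ref{stage}(ii), its law at the end of stage $j\le n$ is within $o(1)$ of $\pi_{r_j}$. By Lemma \ref{stage}(i), it reaches $A\ge v$ by the end of the last stage; if $r_n=v'$ it has done so already. The true process lies above the auxiliary one, and $n$ does not depend on $N$. Letting $\varepsilon\to0$ and $v'\to v$ completes the proof.\hfill$\square$

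\subsection*{The state at a given time}

To prove Theorem \ref{state}, repeat the last construction with $v'=r$, using Lemma \ref{stage}(ii) in every stage. Then keep the field in $D_r$ until time $e^{\gamma N}$. At that time the true process dominates one whose law is within $o(1)$ of $\pi_r$. By Lemma \ref{fill}(iii),
\begin{equation}\label{below}
A_V\ge|V\cap D_r|-o(1)
\end{equation}
in probability, for each region $V$. The true process also lies below the stationary one with law proportional to $\nu$, for which the bound of Proposition \ref{weights}(a) remains valid. This proves (i).

For (ii), start the true dynamics from $\pi_r$, which can only increase $A$. As $r$ minimizes $F$ on $[0,v]$ and $\Gamma(v)>\Gamma(r)$, we have $\Gamma(v)=F(s')-F(r)$ for some $s'\in(r,v]$. By (\ref{lower}), $A<v$ at time $e^{\gamma N}$ with probability $1-o(1)$. By (\ref{warm}) and the invariance of $\nu$, the probability that $r+\delta\le A<v$ at this time is at most
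\[
o(1)+\exp\Big\{-N\Big[\min_{[r+\delta,v]}F-F(r)-\varepsilon\Big]+o(N)\Big\},
\]
which tends to zero for small $\varepsilon$. Thus $A\le r+o(1)$. Combining this with (\ref{below}) for $V$ and for its complement gives (ii).\hfill$\square$

\section{Conclusions}

We have obtained the lifetime of the vapor at a single-peaked chemical inhomogeneity, to leading exponential order, from the lattice dynamics itself. It is given by the band rule (\ref{main}), whose ingredients are the exactly known Wulff shape and wall free energy. For a uniform patch the rule reduces to (\ref{patch}). It confirms the scaling with $bH_b$ and the spinodal field found in \cite{TAB}. It corrects both barriers and the droplet shape, and it replaces the range $H_b^{crit}<H_b<H_b^{spin}$ of pinned droplets by the window (\ref{window}).

The restriction to step profiles is not essential for the lifetime. The initial law and the dynamics are monotone in $\kappa$, and two profiles with the same $\Delta_\infty$ give values of $\Gamma$ differing by at most $\int|\Delta-\Delta'|\,dx$. Approximation from above and below therefore extends (\ref{main}) to continuously graded single-peaked inhomogeneities, in a sufficiently large box.

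Our results do not give the prefactor of the lifetime, which matters at the sizes simulated so far. They also leave open systems much larger than $1/H_b$, where nucleation far from the inhomogeneity eventually competes, as well as profiles with several peaks and the three-dimensional case.

\appendix
\section{Statistical weight of wall-attached droplets}

We prove Proposition \ref{weights}. The letter $c$ denotes positive constants independent of $N$.

\medskip\noindent\emph{Part (a).} Whatever the spins outside $V$, the logarithm of the mean of $\exp(z\sum_{NV}\sigma_i)$ is $N^2|V|[\psi(z)-\psi(0)]+o(N^2)$, where $\psi$ is the bulk pressure. Since $\psi(z)-\psi(0)=m|z|+o(z)$, the exponential Chebyshev inequality with small $z$ of either sign gives (a). The argument applies to any bounded wall profile.

\medskip\noindent\emph{Wall free energies.} Let $Z[\kappa]$ be the partition function at $h=0$ for an arbitrary step profile $\kappa$. Its logarithmic derivative with respect to the field $\kappa_i$ at a wall site is $\langle\sigma_i\rangle$. Suppose that $i$ is farther than $\sqrt N$ from the steps and the corners. Comparing by FKG with a small box around $i$ with $\pm$ boundary conditions,
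\begin{equation}\label{local}
m_-(\kappa_i)-o(1)\le\langle\sigma_i\rangle\le m_+(\kappa_i)+o(1).
\end{equation}
This remains true under any conditioning on the spins above height $\sqrt N$. For a constant profile without conditioning we also have $\langle\sigma_i\rangle\le m_-(\kappa_i)$, because the other three sides of $\Lambda$ are minus.

Integrating along the linear interpolation between profiles $\kappa\le\kappa'$, we find
\[
\ln Z[\kappa']-\ln Z[\kappa]\ge N\int[f_-(\kappa')-f_-(\kappa)]\,dx-o(N),
\]
with equality up to $o(N)$ if both profiles are constant. Placing a given $\kappa$ between two constant profiles forces equality in both resulting inequalities. Hence
\begin{equation}\label{wall}
\ln Z[\kappa]=\ln Z[0]+N\int f_-(\kappa(x))\,dx+o(N).
\end{equation}

\noindent\emph{Comparison with a uniform wall.} Let $\xi$ be the configuration above height $\sqrt N$, and $Z^\xi$ the partition function of the layer below it. Interpolating between a constant $g$ and our profile $\kappa$, and using (\ref{local}), we get uniformly in $\xi$
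\[
\frac1N\ln\frac{Z^\xi[\kappa]}{Z^\xi[g]}\le\int_{\kappa>g}[f_+(\kappa)-f_+(g)]\,dx+\int_{\kappa\le g}[f_-(\kappa)-f_-(g)]\,dx+o(1).
\]
We normalize with (\ref{wall}) and recall that $f_+-f_-=\tau_w$. For $y=\tau_w(g)\ge\Delta_\infty$ this gives
\begin{equation}\label{compare}
\mu_0(\xi)\le\mu^g(\xi)\,e^{NL(y)+o(N)} .
\end{equation}

\noindent\emph{Part (b).} We first extend (K3) to the tail bound
\begin{equation}\label{tail}
\mu^g(A\ge s)\le e^{-2N\sqrt{s\,\Omega(y)}+o(N)} .
\end{equation}
Divide $B$ into $n^2$ equal rectangles, and put $\delta=s/(2n^2)$. Draw $\sigma$ from $\mu^g$. Independently, draw $\sigma'$ from the zero-field measure with minus spins on all four sides. The latter has magnetization at most $-m$ at every site, so by (a), $A(\sigma')\le s/2$ with probability $1-o(1)$.

Fix $s'\in[s,|B|)$ and suppose that $s'\le A(\sigma)\le s'+\delta$ and $A(\sigma')\le s/2$. Some rectangle $Q$ then has $A_Q(\sigma)-A_Q(\sigma')\ge\delta$. Replace the spins of $\sigma$ in $Q$ by those of $\sigma'$, one at a time and row by row. One of the resulting configurations has $|A-s'|\le1/N$.

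Each replaced set has $O(N/n)$ boundary bonds, wall bonds included. Gibbs distributions on such a set with different boundary conditions differ by a factor at most $e^{cN/n}$. For each fixed replaced set, the law of the modified configuration is therefore at most $e^{cN/n}\mu^g$. There are at most $|\Lambda|$ such sets, so
\[
\mu^g(s'\le A\le s'+\delta)\le2|\Lambda|\,e^{cN/n}\,\mu^g(|A-s'|\le1/N).
\]
Finitely many of these intervals cover $[s,|B|+\delta/2]$, and (a) controls larger values of $A$. Applying (K3) and then letting $n\to\infty$ proves (\ref{tail}).

Now choose $g$ with $\tau_w(g)=y_s$. The layer below height $\sqrt N$ contributes only $O(N^{-1/2})$ to $A$. Hence (\ref{compare}), (\ref{tail}) and the definition (\ref{U}) give (b).

\medskip\noindent\emph{Part (c).} Regard the wall fields as bonds of strength $|\kappa|$ to a spin fixed at $-1$, with the sign of the bonds reversed on $I_+=\{\kappa>0\}$. In the sum $Z[\kappa]Z_{v,p}$, substitute $\sigma_i\to-\sigma_i$ inside $D_v$. The field factor becomes $e^{Np(v-A_{D_v})+o(N)}$. This field is negative, so it too acts as a ferromagnetic coupling to the fixed spin. The reversed bonds now lie along a set of curves $\mathcal C$, consisting of the arc of $\partial D_v$ and the symmetric difference $I'$ of $I_v$ and $I_+$.

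Fix integers $n\ll n'$, and switch off the bulk field within $10n'$ lattice spacings of $\mathcal C$. This changes the sums by a bounded factor. In the random-cluster representation of the system without reversed bonds, the ratio of the sum with reversals to the sum without them is the probability that no open cycle contains an odd number of reversed bonds.

Mark dual sites along $\mathcal C$, about $n$ lattice spacings apart and including the endpoints of its pieces. Suppose that each consecutive pair is joined, within a box of size $n'$, by a dual path crossing only closed bonds. These paths and $\mathcal C$ together bound a set of sites carrying no bulk field. Flipping this set moves all reversals onto closed bonds, so the cycle condition holds.

The path events are decreasing. By FKG and comparison of boundary conditions, their joint probability is at least the product of the dual two-point functions in these boxes with free boundaries. This applies to bulk boxes along the arc and to half-plane boxes along $I'$. The remaining $O(1)$ pairs, near the ends of the arc or near a step of $\kappa$, cost a bounded factor. Let $N$, then $n'$, then $n$ tend to infinity. By (K1) and (K2) the ratio is at least
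\[
\exp\Big\{-N\Big[\int_{\rm arc}\tau\,ds+\int_{I'}|\Delta|\,dx\Big]-o(N)\Big\}.
\]

The sum without reversals is $Z[-|\kappa|]$ times the mean of $e^{Np(v-A_{D_v})+o(N)}$ for the profile $-|\kappa|$. That measure is dominated by $\mu^{g}$ with $g=0$. By (\ref{tail}) and (a), $A_{D_v}\le o(1)$ in probability, so the mean is at least $e^{Npv-o(N)}$. Finally, (\ref{wall}) and $f_-(-g)=f_+(g)$ give
\[
\ln\big(Z[-|\kappa|]/Z[\kappa]\big)=N\int_{I_+}\Delta\,dx+o(N).
\]
Since $\int_{I'}|\Delta|-\int_{I_+}\Delta=-\int_{I_v}\Delta$, the three factors combine by (\ref{cap}) to $e^{N[pv-U(v)]-o(N)}$.\hfill$\square$

\section{Comparing configurations that differ in few spins}

We prove Lemma \ref{point}. Its pointwise form is modelled on Haj{\l}asz's description of Sobolev functions \cite{Ha}, and its first step is the standard bound for strips \cite{Ma}. Norms are those of $L^2(\pi)$. The constants $c$ depend only on $K$, $B$ and the bound on the fields.

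Fix a small $\eta>0$ and put $n=\lceil\eta N\rceil$. For $0\le j<n$, let $X_j$ be the union of the rows with index congruent to $j$ modulo $n$. Let $\varphi_j$ be the conditional expectation of $\varphi$ given the spins in $X_j$.

Given these spins, the other sites form independent strips of height less than $n$. Join any two configurations by flipping the disagreeing spins strip after strip, and column by column within a strip. At each step at most $n+1$ bonds link visited to unvisited sites. The current configuration and the complementary one, which takes the other choice at every site, determine the two endpoints. The product of their weights equals that of the endpoints up to a factor $e^{cn}$. The canonical path bound, averaged over the spins in $X_j$, thus gives for large $N$
\begin{equation}\label{strip}
\|\varphi-\varphi_j\|\le e^{c\eta N}\mathcal E(\varphi)^{1/2}.
\end{equation}

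Let $\varphi^S$ denote $\varphi$ evaluated after flipping the spins in a set $S$. Such a flip changes the weight of a configuration by at most $e^{c|S|}$. Flipping one spin at a time, we get $\|\varphi^S-\varphi\|\le e^{c|S|}\mathcal E(\varphi)^{1/2}$. Likewise $\|\varphi^S-\varphi_j^S\|\le e^{c|S|}\|\varphi-\varphi_j\|$. With (\ref{strip}) these imply
\[
\|\varphi_j^S-\varphi_j\|\le3e^{c(\eta N+|S|)}\mathcal E(\varphi)^{1/2}.
\]

Put $k=\delta N/\eta$ and define
\[
G=\sum_{j=0}^{n-1}\Big(|\varphi-\varphi_j|+\sum_{S\subset X_j,\ |S|\le k}|\varphi_j^S-\varphi_j|\Big).
\]
Since $|X_j|\le cN/\eta$, each inner sum has at most $(ec/\delta)^k$ terms. Therefore
\[
\|G\|\le4n\,e^{c(\eta N+k)}\,(ec/\delta)^k\,\mathcal E(\varphi)^{1/2}.
\]
Choosing first $\eta$ and then $\delta$ small gives $\|G\|^2\le e^{\varepsilon N}\mathcal E(\varphi)$ for large $N$.

Suppose finally that $\sigma$ and $\sigma'$ differ in at most $\delta N^2$ sites. For some $j$, the set $S$ of disagreements in $X_j$ has $|S|\le\delta N^2/n\le k$. As $\varphi_j$ depends only on the spins in $X_j$, we have $\varphi_j(\sigma')=\varphi_j^S(\sigma)$, and so
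\begin{align*}
|\varphi(\sigma)-\varphi(\sigma')|&\le|\varphi-\varphi_j|(\sigma)+|\varphi_j-\varphi_j^S|(\sigma)+|\varphi_j-\varphi|(\sigma')\\
&\le G(\sigma)+G(\sigma').\tag*{$\square$}
\end{align*}

\end{document}
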